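# Analytic $F$-gauges on singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a smooth partially proper rigid space $X$ over $\mathbb Q_p$, Hauck identified vector bundles on the analytic syntomification $X^{\rm Syn}$ with de Rham bundles on the Fargues–Fontaine curve of $X^\diamond$. We determine the exact range of this theorem: it holds on all open subspaces of $X$ if and only if $X$ is a normal local complete intersection. We also classify de Rham bundles for arbitrary singularities, extend Hauck's two comparison theorems for perfect $F$-gauges to all Gelfand stacks, and identify the relative dualising sheaf over an arbitrary base.

## 1. Introduction

We fix a prime $p$.

### 1.1. Motivation and background

There are two natural kinds of coefficients in the $p$-adic Hodge theory of a rigid space $X$ over $\mathbb Q_p$.

The first are Scholze's de Rham local systems [Sch13] and, more generally, de Rham bundles on the Fargues–Fontaine curve $\mathrm{FF}_X$ of the diamond of $X$. They make sense for singular $X$, as in the work of Liu–Zhu [LZ17].

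The second are $F$-gauges. For formal schemes these were introduced by Drinfeld and Bhatt–Lurie, see [Bha22], and their relation to crystalline local systems in the smooth case is studied in [GR24] and [Pen25]. In analytic geometry, Hauck [Hau26] attached a stack $X^{\rm Syn}$ to every Gelfand stack $X$. His construction builds on the analytic de Rham stack [RC24], [ABLRS25] and on the analytic prismatisation [ALRS26].

Hauck proved that the two kinds of coefficients agree when $X$ is smooth and partially proper. This leaves the following question:

> For which $X$ are vector bundles on $X^{\rm Syn}$ the same as de Rham bundles on $\mathrm{FF}_X$?

Smoothness enters his proof in two places. It provides the covers of bounded flat dimension used to spread out perfect complexes, and it is a hypothesis of the decompletion theorem of [ALRS26]. We know of no earlier result for singular spaces.

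### 1.2. Main results

#### 1.2.1. De Rham bundles

Let $X$ be a partially proper rigid space over $\mathbb Q_p$. We call a vector bundle on $\mathrm{FF}_X$ *de Rham* if its pullback to every smooth partially proper $Y\to X$ is de Rham in the sense of [Hau26, Def. 9.14]. For étale $\mathbb Z_p$-local systems, this means being de Rham at all classical points [LZ17, Thm. 3.9]. Hauck's realisation functor gives
$$T_X:\mathrm{Vect}(X^{\rm Syn})\to \mathrm{Vect}^{\rm dR}(\mathrm{FF}_X).$$

**Theorem 1.1** (Theorem 5.6). *The functors $T_U$, for $U$ running through the open subspaces of $X$, are*

*(a) all faithful if and only if $X$ is a local complete intersection;*

*(b) all fully faithful if and only if $X$ is a reduced local complete intersection;*

*(c) all equivalences if and only if $X$ is a normal local complete intersection.*

**Remark 1.2.** Thus $T_X$ is an equivalence for every normal hypersurface. Near a node there is a de Rham local system which comes from no $F$-gauge. On the cone over the twisted cubic, $T_X$ is not even faithful. If $X$ is the analytification of an affine variety, it is enough to test $U=X$; see Remark 5.7.

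The target of $T_X$ can be described whatever the singularities. Write $X^{\rm sn}$ for the seminormalisation of $X_{\rm red}$.

**Theorem 1.3** (Theorem 4.3). *De Rham bundles on $\mathrm{FF}_X$ are equivalent to pairs consisting of*

- *a vector bundle on the Hyodo–Kato stack $X^{\rm HK}$, and*
- *a filtration by subbundles of its pullback to $X^{\rm sn}$ which is Griffiths transversal on the smooth locus of $X_{\rm red}$.*

#### 1.2.2. Comparison theorems

The next result is proved in [Hau26, Thms. 8.3, 9.3] for Berkovich smooth spaces. It needs no hypothesis at all.

**Theorem 1.4** (Theorem 3.4). *For every Gelfand stack $X$ over $\mathbb Q_p$, the realisation functors induce equivalences*
$$\mathrm{Perf}(X^{\rm Syn})\cong \mathrm{Perf}(X^{\rm HK})\times_{\mathrm{Perf}(X^{\rm dR})}\mathrm{Perf}(X^{\rm dR,+}),$$
$$\mathrm{Perf}(X^{\rm Syn})\cong \mathrm{Perf}(X^{\mathrm{Div}^1})\times_{\mathrm{Perf}(X^{\rm HT,\dagger})}\mathrm{Perf}(X^{\rm HT,\dagger,+}).$$
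*The same holds for vector bundles.*

Spreading out involves a filtered colimit, so it interacts badly with descent. The fibre product statement that it serves to prove, however, passes to arbitrary colimits of stacks. We therefore write the Nygaardification as a colimit of quotients of affines by a torus and spread out only on these.

#### 1.2.3. Poincaré duality

We also confirm the expectation in [Hau26, Rem. 1.8].

**Theorem 1.5** (Theorem 3.6). *If $f$ is any rigid smooth map of derived Berkovich spaces of pure relative dimension $d$, then the dualising sheaf of $f^{\rm Syn}$ is $\mathcal O\{d\}[2d]$.*

Theorems 1.1, 1.3 and 1.5 use Hauck's smooth case as an input and do not reprove it.

### 1.3. Organisation of the paper

In §2 we state the results that we use and prove two lemmas on Gelfand stacks. Theorems 1.4 and 1.5 are proved in §3, and Theorem 1.3 in §4. This reduces Theorem 1.1 to a question about $X^{\rm dR,+}$, which we answer in §5.

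### Notations and conventions

We follow [Hau26]. Gelfand rings are separable and qfd, tensor products are solid and derived, and size issues are suppressed.

We write $\bar A$ for the $\dagger$-reduction of $A$, and $A/t$ for the cone of a map $t:L\to A$. The overconvergent unit disk and torus are $\overline{\mathbb D}$ and $\overline{\mathbb T}$. We put $\Theta=\overline{\mathbb D}/\overline{\mathbb T}$, with universal divisor $t:\mathcal O\langle-1\rangle\to\mathcal O$. The prismatisation is denoted by $X^\Delta$.

Rigid spaces are partially proper over $\mathbb Q_p$, and $|X|$ is the Berkovich space. Affinoids carry their rings of overconvergent functions. A functor is *faithful* if it induces monomorphisms on mapping anima. Throughout, $\Pi$ stands for $\mathrm{Perf}$ or for any $\mathrm{Perf}^{[a,b]}$.

## 2. Preliminaries on Gelfand stacks

### 2.1. Recollections

We use the following general facts; see [RC24, §2.6], [ABLRS25, §§2–4] and [Hau26, §2].

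**(G1)** Colimits of Gelfand stacks are universal, and $\Pi$ turns them into limits. Perfect complexes over a Gelfand ring $A$ are the same as perfect complexes over $A(*)$. A nonzero Gelfand ring has nonempty Berkovich spectrum.

**(G2)** The functor $A\mapsto\bar A$ is left adjoint to the inclusion of $\dagger$-reduced rings. The Gelfand $A$-algebras with $\dagger$-reduction $\bar A$, which we call *$\dagger$-trivial*, are closed under colimits. For $S$ light profinite, $B\mapsto\mathrm{Nil}^\dagger(B)(S)$ is corepresented by a $\dagger$-trivial $\mathbb Q_p$-algebra. Hence, for every connective solid $\mathbb Q_p$-module $N$, the functor $B\mapsto \mathrm{Map}(N,\mathrm{Nil}^\dagger B)$ on $A$-algebras is corepresented by a $\dagger$-trivial algebra $A\{N\}^\dagger$.

**(G3)** The Betti stack functor preserves colimits. We have $\Pi(Z\times I)\cong\Pi(Z)$ for an interval $I$, and $\mathbb G_m/\overline{\mathbb T}\cong(0,\infty)$.

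The next three statements are from [Hau26] and hold for every Gelfand stack $X$.

**(H1)** [§4.1] Let $A$ be totally disconnected nilperfectoid. An $A$-point of $\mathbb Q_p^\Delta$ is a degree one divisor $D\subseteq Y_A$. It pulls back to a normed divisor $\tilde\mu$ on $\bar A$ of norm less than $1$, which gives a map $\mathcal O(D)\to\bar A/\tilde\mu$. A lift to $\mathbb Q_p^{\rm N}$ consists of normed maps $t:L\to A$ and $u:\bar A\to K$ of norm at most $1$, together with an identification of $ut$ with $\tilde\mu$. Then $u$ induces $\bar A/\tilde\mu\to\bar A/t$, and $X^{\rm N}$ is the stack over $\mathbb Q_p^{\rm N}$ given by
$$(A,D,t,u)\mapsto X\big(\mathcal O(D)\times_{\bar A/t}A/t\big).$$
Similarly, $X^{\rm dR,+}\to\Theta$ is given by $(A,t)\mapsto X(\mathrm{Cone}(L\otimes_A\mathrm{Nil}^\dagger A\to A))$. Its locus $t=0$ is $X^{\rm Hod}$.

**(H2)** [§4.2] The maps $j_{\rm dR}$ and $j_{\rm HT}$ identify $X^\Delta$ with the loci $|t|=1$ and $|u|=1$ of $X^{\rm N}$. The locus $|u|=0$ is $X^{\rm dR,+}$, and it meets $|t|=1$ in $X^{\rm dR}$. The locus $|t|=0$ is $X^{\rm HT,\dagger,+}$, and it meets $|u|=1$ in $X^{\rm HT,\dagger}$. A subscript $I$ denotes the preimage of an interval $I$ under the radius map. If $p\notin I$, then $X_I^{\rm N}\cong X^\Delta_I\times[0,1]$, with $j_{\rm dR}=\mathrm{id}\times\{0\}$ and $j_{\rm HT}=\varphi\times\{1\}$.

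**(H3)** [Props. 8.2, 9.2, Lems. 8.7, 9.9 and their proofs] The category $\Pi(X^{\rm Syn})$ is the equaliser of $j_{\rm dR}^*$ and $j_{\rm HT}^*$ in each of the diagrams
$$\Pi(X^{\rm N}_{[p^{1/2},\infty)})\rightrightarrows\Pi(X^\Delta_{[p^{1/2},\infty)}),\qquad \Pi(X^{\rm N}_{(0,p^{3/2}]})\rightrightarrows\Pi(X^\Delta_{(0,p^{1/2}]}).$$
The equaliser of $\mathrm{id}$ and $\varphi^*$ on the first target is $\Pi(X^{\rm HK})$. The equaliser of $\mathrm{id}$ and $(\varphi^{-1})^*$ on the second is $\Pi(X^{\mathrm{Div}^1})$.

The functor $T_X$ is the realisation on $X^{\mathrm{Div}^1}$ followed by pullback to $\mathrm{FF}_X$. It is natural in $X$. The smooth case reads as follows.

**(H4)** [Props. 2.35, 2.40, Thm. 9.16] Let $X$ be a smooth rigid space. Vector bundles on $X^{\rm dR}$ are bundles with flat connection. Via pullback to $X^{\rm dR}$ and $X\times\Theta$, vector bundles on $X^{\rm dR,+}$ are such bundles with a Griffiths transversal filtration by subbundles. The functor $T_X$ is an equivalence onto the de Rham bundles.

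### 2.2. Quotients by the unit torus

The following lemma replaces [Hau26, Lem. 2.18]. It has no truncatedness or flatness assumption.

**Lemma 2.1.** *Let $\mathcal Y=\mathrm{GSpec}\,R/\overline{\mathbb T}$. For $E\in\mathcal D(\mathcal Y)$ with underlying $R$-module $M$, put $M_j=R\Gamma(\mathcal Y,E\langle-j\rangle)$.*

*(i) The weight part $M_j$ is naturally a direct summand of $M$. In particular, $E\mapsto M_j$ preserves colimits and connectivity.*

*(ii) The $\mathcal O\langle j\rangle$ generate $\mathrm{Perf}(\mathcal Y)$ as a thick subcategory. Every vector bundle is a summand of a finite sum of them.*

*(iii) If $R$ is an equivariant filtered colimit of Gelfand rings $R_\epsilon$, then $\Pi(\mathcal Y)\cong\operatorname{colim}_\epsilon\Pi(\mathrm{GSpec}\,R_\epsilon/\overline{\mathbb T})$.*

*Proof.* (i) Let $g:\mathrm{GSpec}\,R\to\mathcal Y$ be the quotient map and $s$ the coordinate on $\overline{\mathbb T}$. Each $\mathbb Q_ps^j$ is a direct summand of the comodule $\mathcal O(\overline{\mathbb T})$, so each $\mathcal O\langle j\rangle$ is a summand of $g_*\mathcal O$. By the projection formula, $M_j$ is a summand of $R\Gamma(\mathcal Y,g_*g^*E)=M$. The projectors are the coefficients of the coaction $M\to M\otimes\mathcal O(\overline{\mathbb T})$.

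(ii) Let $E$ be perfect and connective. We claim that the groups $\pi_0M_j(*)$ generate the finitely generated module $\pi_0M(*)$.

Let $R\to K$ be a point of the Berkovich spectrum and put $V=\pi_0(M\otimes_RK)$. The image of $m\in\pi_0M(*)$ in $V\otimes\mathcal O(\overline{\mathbb T})$ is a convergent Laurent series whose coefficients are the images of the components $m_j$. Setting $s=1$ gives $m=\sum_jm_j$ in $V$. Subspaces of the finite-dimensional $K$-vector space $V$ are closed, so such components span $V$. By (G1) and compactness of the spectrum, every maximal ideal of $\pi_0R(*)$ is the kernel of a point. The claim now follows from Nakayama's lemma.

Hence, if $E$ has Tor-amplitude in $[a,b]$, there are a finite sum $F$ of bundles $\mathcal O\langle j\rangle$ and a map $F[-b]\to E$ which is surjective on $H^b$. If $a<b$, its cofibre has amplitude in $[a,b-1]$. If $a=b$, the map splits by (i). We conclude by induction.

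(iii) For $\mathrm{Perf}$, full faithfulness follows from (i), and essential surjectivity then follows from (ii). A bound on the Tor-amplitude of a perfect complex over $R(*)$ already holds over some $R_\epsilon(*)$. ∎

### 2.3. Overconvergent deformation to the normal cone

Khan–Rydh [KR18] describe the deformation to the normal cone as a Weil restriction along $t=0$. We need an overconvergent variant.

**Lemma 2.2.** *Let $A$ be a Gelfand ring and $t\in A$. Consider a commutative square of solid $\mathbb Q_p$-algebras*
$$\begin{array}{ccc}C&\to&A/t\\ \downarrow&&\downarrow\\ C'&\to&\bar A/t\end{array}$$
*with $C\to C'$ surjective on $\pi_0$. The functor sending a Gelfand $A$-algebra $B$ to the anima of diagonal fillers $C'\to B/t$ of the induced square is corepresented by a $\dagger$-trivial $A$-algebra.*

*Proof.* Kill the homotopy groups of the fibre of $C\to C'$ one at a time. This writes $C\to C'$ as a sequential composite of pushouts of maps $\mathrm{Sym}(N[n])\to\mathbb Q_p$, with $n\ge0$ and $N$ a projective solid module. By (G2), it suffices to treat one such map.

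The square is then a map $\alpha:N[n]\to(\mathrm{Nil}^\dagger A)/t$, and a filler is a nullhomotopy of $\alpha$ in $(\mathrm{Nil}^\dagger B)/t$.

If $n=0$, lift $\alpha$ to $\mathrm{Nil}^\dagger A$. The fillers form the fibre over this lift of multiplication by $t$ on $\mathrm{Map}(N,\mathrm{Nil}^\dagger B)$.

If $n\ge1$, then $\mathrm{Map}(N[n],(\mathrm{Nil}^\dagger B)/t)$ is the fibre of $t$ on $\mathrm{Map}(N[n-1],\mathrm{Nil}^\dagger B)$. The fillers form the equaliser of its two points $\alpha$ and $0$.

In both cases the functor is a finite limit of functors corepresented by $\dagger$-trivial algebras. ∎

## 3. The comparison theorems without smoothness

We first treat a class of torus quotients, and then show that every Nygaardification is a colimit of these.

### 3.1. Rees stacks

Let $\mathcal Y$ be a Gelfand stack over $[0,1]^2$, and call the two coordinates $|t|$ and $|u|$. For a locus $\Sigma$, put $\Pi_\Sigma=\Pi(\mathcal Y_\Sigma)$. We call $\mathcal Y$ *good* if
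$$\Pi(\mathcal Y)\to\Pi_{|t|=1}\times_{\Pi_{|t|=1,|u|=0}}\Pi_{|u|=0}$$
is an equivalence, and likewise with $t$ and $u$ exchanged. By (G1), colimits of good stacks are good.

**Definition 3.1.** Let $\mathbb G_m$ act with opposite weights on the coordinates $t,u$ of $\mathbb A^2$. A *Rees stack* is the base change $\mathcal Y$ to $\overline{\mathbb D}^2/\overline{\mathbb T}$ of a stack $\mathcal W$ over $\mathbb A^2/\mathbb G_m$, subject to two conditions:

- the base change of $\mathcal W$ to $\overline{\mathbb D}^2$ is affine;
- there is some $0<c<1$ with $|tu|\le c$ on $\mathcal Y$.

**Proposition 3.2.** *Rees stacks are good.*

*Proof.* We run the contraction argument of [Hau26, Prop. 5.19, Lem. 8.8], using Lemma 2.1 to spread out. Put $m=|t||u|$.

The map $(|t|,tu)$ identifies $(\mathbb G_m\times\mathbb A^1)/\overline{\mathbb T}$ with $(0,\infty)\times\mathbb A^1$. The projection to $(\mathbb G_m\times\mathbb A^1)/\mathbb G_m\cong\mathbb A^1$ is then the second coordinate. So over $\{|t|>0\}$, the stack $\mathcal Y$ is the base change along $m$ of a stack over $[0,\infty)$. The same holds over $\{|u|>0\}$.

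For $0<\epsilon\le c$, we therefore get from (G3)
$$\Pi_{m\ge\epsilon}\cong\Pi_{m\ge\epsilon,|t|=1},\qquad \Pi_{m=\epsilon}\cong\Pi_{m=\epsilon,|t|=1},\qquad \Pi_{|t|=0,|u|\ge\epsilon}\cong\Pi_{|t|=0,|u|=\epsilon}.$$
By (G1) and (G3), $\Pi$ turns a union of two closed loci into a fibre product. Hence
$$\Pi(\mathcal Y)\cong\Pi_{|t|=1}\times_{\Pi_{|t|=1,m\le\epsilon}}\Pi_{m\le\epsilon},\qquad \Pi_{|t|=0}\cong\Pi_{|t|=0,|u|\le\epsilon}.$$
Every locus in the last line is a quotient of an affine by $\overline{\mathbb T}$. Taking the colimit as $\epsilon\to0$, Lemma 2.1(iii) gives
$$\Pi(\mathcal Y)\cong\Pi_{|t|=1}\times_{\Pi_{|t|=1,|u|=0}}\Pi_{m=0},\qquad\Pi_{|t|=0}\cong\Pi_{|t|=|u|=0}.$$
Since $\{m=0\}$ is the union of $\{|t|=0\}$ and $\{|u|=0\}$, the second equivalence yields $\Pi_{m=0}\cong\Pi_{|u|=0}$. This proves one half of the claim, and the other half follows by symmetry. ∎

### 3.2. The Nygaardification as a colimit of Rees stacks

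**Proposition 3.3.** *For every Gelfand stack $X$ and every interval $I$, the stack $X_I^{\rm N}$ is a colimit of Rees stacks over $[0,1]^2$. In particular, it is good.*

*Proof.* Let $\mathcal C$ be the category of tuples $\tau=(A,D,t,u)$ as in (H1) which lie over $I$ and for which the normed line bundle underlying $\tilde\mu$ is trivialisable. The last condition holds locally, so these tuples form a basis for $\mathbb Q^{\rm N}_{p,I}$. Put
$$E_\tau=\bar A/\tilde\mu\times_{\bar A/t}A/t.$$

We enlarge $\mathcal C$ by adding morphisms. Consider the category of triples $(A,D,E)$, where $E$ is an $A$-algebra with an $A$-algebra map to $\bar A/\tilde\mu$. Let $\mathcal C'$ be its full subcategory on the triples $(A,D,E_\tau)$. We have
$$\mathcal O(D)\times_{\bar A/t}A/t\cong\mathcal O(D)\times_{\bar A/\tilde\mu}E_\tau.$$
So the functor on $\mathcal C$ defining $X_I^{\rm N}$ factors through $\mathcal C\to\mathcal C'$.

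Every anima-valued functor on $\mathcal C'$ is a colimit of corepresentable ones. Restriction to $\mathcal C$ and sheafification preserve colimits. It therefore suffices to show, for fixed $\tau$, that $\mathrm{Map}_{\mathcal C'}(\tau,-)|_{\mathcal C}$ defines a Rees stack $\mathcal Y$.

Choose a trivialisation, so that $\tilde\mu\in\bar A$ and $K=L\otimes_A\bar A$. Lift $u$ to a map $A\to L$, and let $\mu\in A$ be its composite with $t$. This gives a map $A/\mu\to E_\tau$. The fibre of $A\to E_\tau$ is $\bar A\times_KL$, which is connective. So $A/\mu\to E_\tau$ is surjective on $\pi_0$.

A $B$-point of $\mathcal Y$ consists of:

1. a map $A\to B$ and a normed divisor $t':L'\to B$ of norm at most $1$;
2. a map $\bar u':\bar B\to L'\otimes_B\bar B$ of norm at most $1$ with $t'\bar u'=\tilde\mu$;
3. a lift of $E_\tau\to\bar A/\tilde\mu\to\bar B/t'$ to an $A$-algebra map $E_\tau\to B/t'$.

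Restrict the lift in (3) to $A/\mu$. An $A$-algebra map $A/\mu\to B/t'$ is the same as a map $u':B\to L'$ together with a homotopy $t'u'\simeq\mu$. The lifting condition says that $u'$ reduces to $\bar u'$.

Thus (2) and (3) together amount to such a $u'$ of norm at most $1$, a homotopy $t'u'\simeq\mu$, and a filler of the square
$$\begin{array}{ccc}A/\mu&\to&B/t'\\ \downarrow&&\downarrow\\ E_\tau&\to&\bar B/t'.\end{array}$$
Apart from the conditions on $(L',t',u')$, these data involve no norms. So $\mathcal Y$ is pulled back from a stack over $\mathbb A^2/\mathbb G_m$. Its base change to $\overline{\mathbb D}^2$ is affine, by Lemma 2.2 applied to the ring $A\langle t',u'\rangle_{\le1}/(t'u'-\mu)$. Finally, $|t'u'|=|\mu|$ is less than $1$ on the compact spectrum of $A$. ∎

**Theorem 3.4.** *For every Gelfand stack $X$, the realisation functors induce equivalences*
$$\Pi(X^{\rm HK})\times_{\Pi(X^{\rm dR})}\Pi(X^{\rm dR,+})\;\cong\;\Pi(X^{\rm Syn})\;\cong\;\Pi(X^{\mathrm{Div}^1})\times_{\Pi(X^{\rm HT,\dagger})}\Pi(X^{\rm HT,\dagger,+}).$$

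*Proof.* For $I=[p^{1/2},\infty)$, Proposition 3.3 and (H2) give
$$\Pi(X_I^{\rm N})\cong\Pi(X_I^\Delta)\times_{\Pi(X^{\rm dR})}\Pi(X^{\rm dR,+}),$$
with first projection $j_{\rm dR}^*$. The map $j_{\rm HT}$ sends $X^\Delta_I$ into $X^\Delta_{[p^{3/2},\infty)}\times[0,1]$, so $j_{\rm HT}^*\cong\varphi^*j_{\rm dR}^*$ by (G3). Both functors in the first diagram of (H3) thus factor through the first projection. Taking their equaliser gives the first equivalence.

For $I=(0,p^{3/2}]$, we get in the same way
$$\Pi(X_I^{\rm N})\cong\Pi(X^\Delta_{(0,p^{1/2}]})\times_{\Pi(X^{\rm HT,\dagger})}\Pi(X^{\rm HT,\dagger,+}).$$
Now the first projection is $j_{\rm HT}^*$, and $j_{\rm dR}^*\cong(\varphi^{-1})^*j_{\rm HT}^*$. The second diagram of (H3) gives the second equivalence. ∎

### 3.3. The dualising sheaf

**Lemma 3.5.** *For every Gelfand stack $X$, restriction induces $R\Gamma(X^{\rm dR,+},\mathcal O)\cong R\Gamma(X^{\rm dR},\mathcal O)$. Consequently, $R\Gamma(X^{\rm Syn},\mathcal O)\cong R\Gamma(X^{\rm HK},\mathcal O)$.*

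*Proof.* By a *pair* we mean a map $A\to A'$ of Gelfand rings which is surjective on $\pi_0$ and an isomorphism on $\dagger$-reductions. The functor defining $X^{\rm dR,+}$ factors through the category of pairs. As in Proposition 3.3, it follows that $X^{\rm dR,+}$ is a colimit of the stacks over $\Theta$ given by
$$\mathcal Y(A\to A'):\ (B,t)\mapsto\mathrm{Map}\big((A\to A'),\,(B\to\mathrm{Cone}(L\otimes_B\mathrm{Nil}^\dagger B\to B))\big).$$
The cone is $\bar B\times_{\bar B/t}B/t$. So Lemma 2.2 shows that $\mathcal Y(A\to A')=\mathrm{GSpec}\,R/\overline{\mathbb T}$ for some $R$. Its locus $|t|=1$ is $\mathrm{GSpec}\,A$, and we must show that $R_0\to A$ is an isomorphism.

The functor $(A\to A')\mapsto(A,\mathrm{fib}(A\to A'))$ has the left adjoint $(B,N)\mapsto(B\{N\}^\dagger\to B)$. The resulting bar resolution writes any pair as a termwise geometric realisation of such free pairs. By its universal property, $R$ commutes with this realisation, and so does $R_0$ by Lemma 2.1(i). We may therefore assume that the pair is free.

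In that case $\mathcal Y=\mathrm{GSpec}\,B\times(\overline{\mathbb D}\times V)/\overline{\mathbb T}$ with $V=\mathrm{GSpec}\,\mathbb Q_p\{N\}^\dagger$. Restriction to $|t|=1$ is split injective on cohomology, because $\mathcal O(\overline{\mathbb D})$ is an equivariant summand of $\mathcal O(\overline{\mathbb T})$. It is split surjective, because $(t,v)\mapsto tv$ is a retraction onto $(\overline{\mathbb T}\times V)/\overline{\mathbb T}\cong V$.

This proves the first assertion. The second follows from Theorem 3.4. ∎

**Theorem 3.6.** *Let $f:X\to Y$ be a rigid smooth map of derived Berkovich spaces of pure relative dimension $d$. Then the dualising sheaf $\omega$ of $f^{\rm Syn}$ is isomorphic to $\mathcal O\{d\}[2d]$.*

*Proof.* We use three facts from [Hau26, Thm. 6.14] and its proof. The map $f^{\rm Syn}$ is cohomologically smooth, rigid étale maps induce cohomologically étale maps, and the claim holds for $\mathbb A^d\to\mathrm{GSpec}\,\mathbb Q_p$. Locally, $X$ is rigid étale over $\mathbb A_Y^d$. So $\mathcal L=\omega\{-d\}[-2d]$ is trivial locally on $|X|$.

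Consider the map of sheaves on $|X|$ given by
$$\mathrm{Isom}_{U^{\rm Syn}}(\mathcal O,\mathcal L)\to\mathrm{Isom}_{U^{\rm HK}}(\mathcal O,T_{\rm HK}\mathcal L),$$
where $T_{\rm HK}$ is the Hyodo–Kato realisation. By Lemma 3.5, it is an isomorphism whenever $\mathcal L$ is trivial over $U$. It is therefore an isomorphism for $U=X$.

The functor $T_{\rm HK}$ is induced by the maps $X^{\rm Syn}\leftarrow X^{\rm HK,mock}\to X^{\rm HK}$ from the mock Hyodo–Kato stack of [Hau26, §8.1]. Both are base changes of the corresponding maps for $Y$. So $T_{\rm HK}\omega$ is the dualising sheaf of $f^{\rm HK}$, which is $\mathcal O\{d\}[2d]$ by [ABLRS25, Thm. 6.3.1]. Thus $T_{\rm HK}\mathcal L$ is trivial, and hence so is $\mathcal L$. ∎

## 4. De Rham bundles on singular spaces

From now on, $X$ is a rigid space. We describe the target of $T_X$ by descent from smooth spaces. Recall that a reduced rigid space has a proper resolution of singularities which is an isomorphism over its smooth locus [Tem12, Thm. 5.2.2].

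**Definition 4.1.** Let $\mathcal F(X)$ be the category of pairs $(E,\mathrm{Fil})$. Here $E\in\mathrm{Vect}(X^{\rm dR})$, and $\mathrm{Fil}$ is a locally finite decreasing filtration of $E|_{X^{\rm sn}}$ by subbundles whose pullback to every smooth $Y\to X$ is Griffiths transversal. Put
$$\mathrm{MF}(X)=\mathrm{Vect}(X^{\rm HK})\times_{\mathrm{Vect}(X^{\rm dR})}\mathcal F(X).$$

Pullback to $X^{\rm dR}$ and to $X^{\rm sn}\times\Theta$ defines a functor
$$\Phi_X:\mathrm{Vect}(X^{\rm dR,+})\to\mathcal F(X).$$
By (H4), it is an equivalence when $X$ is smooth.

**Lemma 4.2.** *Transversality may be tested on a single proper surjection $Y_0\to X$ with $Y_0$ smooth. It may also be tested on the smooth locus of $X_{\rm red}$.*

*Proof.* Given a smooth $Y\to X$, let $Y'$ be a resolution of $(Y\times_XY_0)_{\rm red}$. The map $\pi:Y'\to Y$ is proper and surjective. By generic smoothness, $\Omega^1_Y\to\pi_*\Omega^1_{Y'}$ is injective, so transversality descends from $Y'$ to $Y$. For the second claim, take for $Y_0$ a resolution of $X_{\rm red}$, in which the smooth locus is dense. ∎

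**Theorem 4.3.** *There is an equivalence $\mathrm{Vect}^{\rm dR}(\mathrm{FF}_X)\cong\mathrm{MF}(X)$. Under it and Theorem 3.4, the functor $T_X$ is the base change of $\Phi_X$ along $\mathrm{Vect}(X^{\rm HK})\to\mathrm{Vect}(X^{\rm dR})$.*

*Proof.* Choose a proper hypercover $Y_\bullet\to X$ by smooth spaces. Then $X^\diamond=\operatorname{colim}Y_\bullet^\diamond$ in arc-stacks. The functors $\mathrm{FF}_{(-)}$, $(-)^{\rm dR}$ and $(-)^{\rm HK}$ preserve colimits of arc-stacks; see [ABLRS25] and [Hau26, §§2.6, 3.1]. So vector bundles on these three stacks descend along $Y_\bullet\to X$.

A filtration is a section of a disjoint union of flag bundles. Seminormal rigid spaces embed fully faithfully into diamonds over $\mathrm{Spd}\,\mathbb Q_p$, by a theorem of Kedlaya–Liu [SW20, Prop. 10.2.3]. So compatible filtrations on $Y_\bullet$ are the same as a filtration on $X^{\rm sn}$. Together with Lemma 4.2, this gives $\mathrm{MF}(X)\cong\mathrm{Tot}\,\mathrm{MF}(Y_\bullet)$.

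Applying (H4) and Theorem 3.4 to each $Y_n$, we obtain
$$\{V\in\mathrm{Vect}(\mathrm{FF}_X): V|_{Y_0}\text{ is de Rham}\}\cong\mathrm{Tot}\,\mathrm{Vect}(Y_\bullet^{\rm Syn})\cong\mathrm{MF}(X).\tag{4.1}$$
By naturality, this is compatible with the functors from $\mathrm{Vect}(X^{\rm Syn})$.

It remains to identify the left side of (4.1). If $X$ is smooth, then $\mathrm{Vect}(X^{\rm Syn})\to\mathrm{MF}(X)$ is an equivalence, so the left side consists of de Rham bundles. Thus the de Rham property descends along proper surjections of smooth spaces. For general $X$ and a smooth $Y\to X$, apply this to the map $Y'\to Y$ from Lemma 4.2. It follows that the left side is $\mathrm{Vect}^{\rm dR}(\mathrm{FF}_X)$. ∎

## 5. The filtered de Rham stack of a singular space

We now study $\Phi_X$. Its source and target are sheaves of categories on $|X|$, so we may work locally.

A *chart* is a Zariski closed embedding $X\subseteq P$, where $P$ is open in $\mathbb A^n$ with coordinates $z_1,\dots,z_n$. Charts exist locally because $X$ is partially proper. Put
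$$\mathcal Z(P)=X^{\rm dR,+}\times_{P^{\rm dR,+}}(P\times\Theta).$$
The map $P\times\Theta\to P^{\rm dR,+}$ is a torsor under $G=\mathbb G_a^\dagger\langle-1\rangle^n$, hence so is $\mathcal Z(P)\to X^{\rm dR,+}$. Its Čech nerve is $\mathcal Z(P^{\bullet+1})$, formed with the diagonal charts.

The locus $|t|=1$ of $\mathcal Z(P)$ is the overconvergent neighbourhood of $X$ in $P$. Vector bundles on it are finite locally free modules over $\mathcal O^\dagger=\mathcal O_P|_{|X|}$. Let $\mathcal J\subseteq\mathcal O^\dagger$ be the ideal of $X$, and set $\mathcal J^j=\mathcal O^\dagger$ for $j\le0$.

### 5.1. Local complete intersections

Assume that $X$ is cut out in $P$ by a regular sequence $f=(f_1,\dots,f_c)$. The same is then true in each $P^{m+1}$.

A *$\mathcal J$-filtered bundle* is an $\mathcal O^\dagger$-module $\mathcal E$ with submodules $F^i$ such that, locally, there are a basis $(b_a)$ and integers $w_a$ with
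$$F^i=\bigoplus_a\mathcal J^{\,i-w_a}b_a.$$
These filtrations are the analogues of those in Ogus's $T$-crystals [Ogu94].

**Lemma 5.1.** *Vector bundles on $\mathcal Z(P)$ are equivalent to $\mathcal J$-filtered bundles. Restriction to $|t|=1$ forgets $F$. Pullback to $X\times\Theta$ gives the image of $F$ in $\mathcal E/\mathcal J\mathcal E$.*

*Proof.* Let $\mathrm{GSpec}\,B$ be an affinoid in $P$, and let $J\subseteq B$ be the ideal of $X$. Since $X$ is the derived zero locus of $f$, the part of $\mathcal Z(P)$ over this affinoid is $\mathrm{GSpec}\,R/\overline{\mathbb T}$ with
$$R=B\langle t\rangle_{\le1}\{y_1,\dots,y_c\}^\dagger/(ty-f).$$
Put $x=ty$. Comparing power series, the part of weight $j$ of $B\langle t\rangle_{\le1}\{y\}^\dagger$ is $t^{-j}(x)^jB\{x\}^\dagger$.

Now take derived quotients by $x-f$. The ring $B\{x\}^\dagger$ becomes the ring $B^\dagger=\operatorname{colim}_\epsilon B\langle f\rangle_{\le\epsilon}$ of sections of $\mathcal O^\dagger$. The ring $B\{x\}^\dagger/(x)^j$ becomes $B/J^j$, since $f$ is regular. Hence
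$$R_j=\mathrm{fib}(B^\dagger\to B/J^j)=J^jB^\dagger,$$
and restriction to $|t|=1$ is the inclusion into $B^\dagger$.

Send a bundle $H$ on $\mathcal Z(P)$ to $\mathcal E=H|_{|t|=1}$, with $F^i$ the sheaf of sections of $H\langle-i\rangle$. By the computation above, this functor is fully faithful on sums of the $\mathcal O\langle w\rangle$. It takes them to the standard $\mathcal J$-filtered bundles.

By Lemma 2.1(ii), every $H$ is locally a summand of such a sum. The stalks of $\bigoplus_j\mathcal J^jt^{-j}$ are graded local rings, so the graded Nakayama lemma shows that $H$ is itself such a sum locally on $|X|$. Both sides are stacks on $|X|$, which gives the equivalence. Finally, $X\times\Theta$ is the locus $y=0$, and this gives the last assertion. ∎

A bundle $E$ on $X^{\rm dR}$ is a module $\mathcal E$ as above with a descent isomorphism $\varepsilon:p_1^*\mathcal E\cong p_0^*\mathcal E$ on the chart $P^2$. Descent along $\mathcal Z(P)\to X^{\rm dR,+}$ now gives:

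**Corollary 5.2.** *Vector bundles on $X^{\rm dR,+}$ are pairs $(E,F)$, where $E\in\mathrm{Vect}(X^{\rm dR})$ and $F$ makes $\mathcal E$ a $\mathcal J$-filtered bundle for which $\varepsilon$ is a filtered isomorphism. Morphisms are the maps on $X^{\rm dR}$ which preserve $F$.*

**Proposition 5.3.** *Let $X$ be a local complete intersection. Then $\Phi_X$ is faithful. It is fully faithful if $X$ is reduced, and it is an equivalence if $X$ is normal.*

*Proof.* We may work in a chart. Faithfulness is immediate from Corollary 5.2.

*Full faithfulness.* Let $X$ be reduced, with smooth locus $X^\circ$. For a $\mathcal J$-filtered bundle, $\mathcal E/F^i$ is an iterated extension of vector bundles on $X$, because the $\mathcal J^k/\mathcal J^{k+1}$ are locally free. So a section of $\mathcal E$ which lies in $F^i$ over $X^\circ$ lies in $F^i$. Therefore:

$(\ast)$ A map of modules between $\mathcal J$-filtered bundles is filtered as soon as it is filtered over $X^\circ$.

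Since $\Phi_{X^\circ}$ is an equivalence, $(\ast)$ shows that $\Phi_X$ is full.

*Essential surjectivity.* Let $X$ be normal, and take $(E,\mathrm{Fil})\in\mathcal F(X)$. Write $E_X=\mathcal E/\mathcal J\mathcal E$. Over $X^\circ$, (H4) provides a filtration $F$ of $\mathcal E$ as in Corollary 5.2 which lifts $\mathrm{Fil}$. Using an adapted basis, one sees that over $X^\circ$, for all $k\ge0$,
$$(F^w+\mathcal J^k\mathcal E)/(F^w+\mathcal J^{k+1}\mathcal E)\cong \mathcal J^k/\mathcal J^{k+1}\otimes E_X/\mathrm{Fil}^{w-k}.\tag{5.1}$$
The right side is a vector bundle on all of $X$, and it is a quotient of $\mathcal J^k\mathcal E$ there. The complement of $X^\circ$ has codimension at least $2$ in the normal space $X$. So local sections of this bundle extend uniquely from $X^\circ$ [Ber90, Prop. 3.3.14].

Let $b$ be a section of $\mathrm{Fil}^w$ near a point of $X$, and lift it to $\tilde b\in\mathcal E$. Over $X^\circ$, the lift lies in $F^w+\mathcal J\mathcal E$. Suppose that it lies in $F^w+\mathcal J^k\mathcal E$ over $X^\circ$ for some $k\ge1$. Its class in (5.1) extends to $X$ and lifts locally to $\mathcal J^k\mathcal E$. Subtracting this lift from $\tilde b$ replaces $k$ by $k+1$. For large $k$ we have $\mathcal J^k\mathcal E\subseteq F^w$. So after finitely many steps, $\tilde b$ lifts $b$ and lies in $F^w$ over $X^\circ$.

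Apply this to a basis of $E_X$ adapted to $\mathrm{Fil}$. The lifts form a basis of $\mathcal E$ and define a $\mathcal J$-filtration $F'$, with $F'\subseteq F$ over $X^\circ$. Both filtrations satisfy (5.1), so they agree there. By $(\ast)$, the local filtrations $F'$ glue. By $(\ast)$ for the chart $P^2$, the maps $\varepsilon$ and $\varepsilon^{-1}$ are filtered. Thus $(E,F')$ is a preimage of $(E,\mathrm{Fil})$. ∎

### 5.2. The Hodge stack detects complete intersections

For a non-regular embedding, the derived Hodge filtration differs from the $\mathcal J$-adic one, as discussed in [Bha12]. We show that the difference always produces negative cohomology. Cohomology is regarded here as a complex of discrete vector spaces.

**Proposition 5.4.** *Suppose that $R\Gamma(U^{\rm Hod},\mathcal O\langle-j\rangle)\in\mathcal D^{\ge0}$ for all open $U\subseteq X$ and all $j\ge0$. Then $X$ is a local complete intersection.*

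*Proof.* Choose a chart. Let $\mathcal N$ be the locus $t=0$ in $\mathcal Z(P)$, which is a $G$-torsor over $X^{\rm Hod}$.

*Cohomology of $\mathcal N$.* Let $\mathrm{GSpec}\,B$ be an affinoid in $P$, and put $C=B/J$. By the open mapping theorem, a resolution of $C(*)$ by finite free $B(*)$-modules remains exact as a complex of solid modules. So $C=B\otimes_{B(*)}C(*)$. Let $M=\mathbb L_{C(*)/B(*)}[-1]$, a connective complex with $\pi_0M=J/J^2$.

For $t=0$, the ring $\mathrm{Cone}(L\otimes\mathrm{Nil}^\dagger A\to A)$ is the trivial square-zero extension $A\oplus L\otimes\mathrm{Nil}^\dagger A[1]$. Hence a point of $\mathcal N$ over our affinoid is a map $C\to A$ together with a linear map $M\to (L\otimes\mathrm{Nil}^\dagger A)(*)$. If $y_1,\dots,y_r$ generate $\pi_0M$, this part of $\mathcal N$ is therefore $\mathrm{GSpec}\,R/\overline{\mathbb T}$ with
$$R=(C\otimes_{C(*)}\mathrm{Sym}\,M)\otimes_{\mathbb Q_p[y]}\mathbb Q_p\{y\}^\dagger.$$
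Base change along $\mathbb Q_p[y]\to\mathbb Q_p\{y\}^\dagger$ does not alter the weight parts of a graded module. This is clear for free modules, and both sides commute with colimits. So $R_j(*)=\mathrm{Sym}^jM$. Replacing $\mathcal N$ by $\mathcal N\times G^m$ replaces $M$ by $M\oplus C(*)^{nm}$.

*Descent.* Put $S_j(U)=R\Gamma(\mathcal N_U,\mathcal O\langle-j\rangle)$. Then $R\Gamma(U^{\rm Hod},\mathcal O\langle-j\rangle)$ is the totalisation of a cosimplicial complex with $m$-th term
$$\bigoplus_{0\le i\le j}S_i(U)\otimes\mathrm{Sym}^{j-i}(\mathbb Q_p^{nm}).$$
Each codegeneracy sets the coordinates of one factor of $G^m$ to zero. So the normalised term $N^m$ is spanned by the monomials involving all $m$ factors. Thus $N^0=S_j(U)$ and $N^m=0$ for $m>j$. For $m\ge1$, the term $N^m$ is a finite sum of complexes $S_i(U)$ with $i<j$.

Assume inductively that $S_i(U)\in\mathcal D^{\ge0}$ for $i<j$. The fibre of
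$$R\Gamma(U^{\rm Hod},\mathcal O\langle-j\rangle)\to S_j(U)$$
is an iterated extension of the $N^m[-m]$ with $m\ge1$, so it lies in $\mathcal D^{\ge1}$. The hypothesis then gives $S_j(U)\in\mathcal D^{\ge0}$.

Now pass to the colimit over the neighbourhoods of a classical point $x$. We find that all symmetric powers of $\mathbb L_{\mathcal O_{X,x}/\mathcal O_{P,x}}[-1]$ are concentrated in degree $0$. Lemma 5.5 below finishes the proof. ∎

**Lemma 5.5.** *Let $Q$ be a regular local $\mathbb Q$-algebra, $C=Q/J$ and $M=\mathbb L_{C/Q}[-1]$. If every derived symmetric power $\mathrm{Sym}^j_CM$ is concentrated in degree $0$, then $J$ is generated by a regular sequence.*

*Proof.* The case $j=1$ gives $M=J/J^2$. Choose an exact sequence $0\to N\to C^r\to M\to0$.

The cofibre sequence $M\to N[1]\to C^r[1]$ gives a finite filtration of $\mathrm{Sym}^{r+1}(N[1])$ with graded pieces
$$\mathrm{Sym}^{r+1-a}M\otimes{\textstyle\bigwedge^a}(C^r)[a],\qquad 0\le a\le r.$$
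So $\mathrm{Sym}^{r+1}(N[1])$ has no homotopy above degree $r$. It is also $(r+1)$-connective, so it vanishes.

Let $k$ be the residue field. Then $\mathrm{Sym}^{r+1}_k(N[1]\otimes_Ck)=0$. In characteristic $0$, this forces the even homotopy groups of $N[1]\otimes_Ck$ to vanish. In particular $\mathrm{Tor}_1^C(N,k)=0$, so $N$ is free and $\mathbb L_{C/Q}$ is perfect.

A map of noetherian rings of finite flat dimension whose cotangent complex has finite flat dimension is a local complete intersection. This is Quillen's conjecture, proved by Avramov [Avr99, Thm. 1.3], and it applies to $Q\to C$. ∎

### 5.3. Proof of the main theorem

**Theorem 5.6.** *The functors $T_U$, for $U\subseteq X$ open, are*

*(a) all faithful if and only if $X$ is a local complete intersection;*

*(b) all fully faithful if and only if $X$ is a reduced local complete intersection;*

*(c) all equivalences if and only if $X$ is a normal local complete intersection.*

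*If $X$ is a reduced but non-normal local complete intersection, then some $U$ carries a de Rham $\mathbb Q_p$-local system outside the essential image of $T_U$.*

*Proof.* The three conditions are sufficient by Theorem 4.3 and Proposition 5.3. We show that they are necessary. Recall that $\mathcal O\{j\}$ restricts to $\mathcal O\langle-j\rangle$ on $U^{\rm dR,+}$.

**(a)** Suppose that $T_U$ is faithful. By Theorem 4.3, so is $\mathrm{Vect}(U^{\rm Syn})\to\mathrm{Vect}(U^{\rm HK})$. Apply this to maps $\mathcal O\to\mathcal O\{j\}$. By Theorem 3.4, the complex
$$K_j=\mathrm{fib}\big(R\Gamma(U^{\rm dR,+},\mathcal O\langle-j\rangle)\to R\Gamma(U^{\rm dR},\mathcal O)\big)$$
lies in $\mathcal D^{\ge1}$. Hence
$$R\Gamma(U^{\rm Hod},\mathcal O\langle-j\rangle)=\mathrm{cofib}(t:K_{j+1}\to K_j)$$
lies in $\mathcal D^{\ge0}$, and Proposition 5.4 applies.

**(b)** By (a), $X$ is a local complete intersection. Suppose that $g$ is a nonzero nilpotent function on an open $U$ with a chart. We may assume that $g$ lifts to $\tilde g\in\mathcal O^\dagger$.

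On $U^{\rm HK}$, take the bundle $\mathcal O\{-1\}e_0\oplus\mathcal Oe_1$, whose restriction to $U^{\rm dR}$ is trivial. Give the basis $e_0+\tilde ge_1,\ e_1$ the weights $1,0$. This filtration satisfies the condition of Corollary 5.2, because $p_1^*\tilde g-p_0^*\tilde g$ lies in the ideal of $U$ in $P^2$. By Theorem 3.4, we obtain an $F$-gauge $H_g$.

Since $g$ vanishes on $U^{\rm sn}$, the identity of the Hyodo–Kato bundle defines a map $T_U(H_0)\to T_U(H_g)$. It does not preserve the filtrations on $U$, so it comes from no map $H_0\to H_g$.

**(c)** By (b), $X$ is a reduced local complete intersection. Suppose that $C=\mathcal O_{X,x}$ is not normal at some classical point $x$.

*A torsion form.* We follow an argument of Lipman [Lip65, §8]. In a chart, the sequence
$$0\to J/J^2\to C^n\to\Omega^1_{X,x}\to0$$
is exact, because $J/J^2$ is free and the first map is generically injective. By Serre's criterion, $C_{\mathfrak p}$ is singular for some prime $\mathfrak p$ of height one. By the Jacobian criterion, $\Omega^1_{\mathfrak p}$ is not free. It therefore has projective dimension $1$, and hence depth $0$ by the Auslander–Buchsbaum formula. So on a neighbourhood $U$ of $x$ there is a form
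$$\eta=\sum_{i=1}^ng_i\,dz_i$$
which vanishes on $U^\circ$ and has nonzero germ at $x$.

*A de Rham bundle.* On $U^{\rm HK}$, take
$$\mathcal O\{-2\}e_0\oplus\bigoplus_{i=1}^n\mathcal O\{-1\}e_i\oplus\mathcal Oe_\infty.$$
Its pullback $E_U$ to $U$ has the trivial connection. With $v=e_0+\sum_iz_ie_i$, put
$$\mathrm{Fil}^3=0,\qquad \mathrm{Fil}^2=\langle v\rangle,\qquad\mathrm{Fil}^1=\langle v,\ e_1+g_1e_\infty,\dots,e_n+g_ne_\infty\rangle,\qquad\mathrm{Fil}^0=E_U.$$
Then
$$dv=\sum_ie_i\otimes dz_i\equiv-e_\infty\otimes\eta\pmod{\mathrm{Fil}^1\otimes\Omega^1_U}.\tag{5.2}$$
So the filtration is transversal on $U^\circ$. By Lemma 4.2 and Theorem 4.3, it defines a de Rham bundle $V$ on $\mathrm{FF}_U$.

*$V$ does not come from an $F$-gauge.* Suppose that it does. Then the trivial bundle on $U^{\rm dR}$ carries a filtration $F$ as in Corollary 5.2 which induces $\mathrm{Fil}$ on $U^{\rm sn}$. Since $U$ is reduced, $F$ induces $\mathrm{Fil}$ on $U$.

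Near $x$, choose an adapted basis $(b_a)$ and a lift $\tilde v\in F^2$ of $v$. The descent isomorphism is the identity and is filtered, so
$$p_1^*\tilde v\in\bigoplus_a\mathcal J_1^{\,2-w_a}\,p_0^*b_a,$$
where $\mathcal J_1$ is the ideal of $U$ in $P^2$. Differentiate with respect to the $i$-th coordinate of the factor $p_1$, and restrict to the diagonal. This gives $\partial\tilde v/\partial z_i\in F^1$ for all $i$. Hence $dv\in\mathrm{Fil}^1\otimes\Omega^1_U$ near $x$. By (5.2), the germ of $\eta$ at $x$ vanishes, a contradiction.

*$V$ is a local system.* On a resolution of $U$, consider the subbundles $\langle e_\infty\rangle\subset\langle e_1,\dots,e_n,e_\infty\rangle$ with their induced filtrations. By Theorem 3.4, they exhibit the corresponding $F$-gauge as an iterated extension of $\mathcal O$, $\mathcal O\{-1\}^n$ and $\mathcal O\{-2\}$. These realise to Tate twists. So $V$ is semistable of slope $0$ at every geometric point, and it therefore comes from a $\mathbb Q_p$-local system [FS21, Cor. II.2.20]. ∎

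**Remark 5.7.** If $X$ is Zariski closed in $\mathbb A^n$ or in an open polydisk, it suffices to test $U=X$. This follows from Kiehl's Theorems A and B [Kie67]. In Proposition 5.4, the cohomology sheaves of $\mathrm{Sym}^jM$ are coherent, so $S_j(X)\in\mathcal D^{\ge0}$ already forces the negative ones to vanish. In (b) and (c), the sections $g$, $\tilde g$, $\eta$ and $g_i$ can be chosen globally.
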